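\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm}

\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wr}{Wr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Wronskians and the stability of locally exact differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi proved that the bundle $B_1$ of locally exact differentials on a
curve of genus $g\geq 2$ in characteristic $p$ is stable. We give a short
elementary proof: the Wronskian of a subbundle is a nonzero section of a
line bundle, and this line bundle must have nonnegative degree.

\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve \'el\'ementaire, par un calcul de wronskien, du
th\'eor\`eme de Joshi sur la stabilit\'e du fibr\'e des formes
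localement exactes d'une courbe de genre $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a
smooth connected projective curve $X$ over $k$, of genus $g$, with
function field $K$ and absolute Frobenius $F$. The slope of a nonzero
vector bundle $V$ is $\mu(V)=\deg(V)/\rk(V)$, and $V$ is called stable if
$\mu(W)<\mu(V)$ for every subbundle $W$ with $0<\rk(W)<\rk(V)$. For a line
bundle $L$, the direct image $F_*(L)$ is a vector bundle of rank $p$. It
has the same sections as $L$, and a function $a$ acts on them through
multiplication by $a^p$.

The bundle $B_1$ of locally exact differentials is the image of
$d:F_*(\cO_X)\to F_*(\Omega^1_X)$, so it fits into the exact sequence
\begin{equation}\label{def}
0\to\cO_X\to F_*(\cO_X)\to B_1\to 0.
\end{equation}
Raynaud \cite{Ray82} proved that $B_1$ is semi-stable and later asked
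whether it is stable. Joshi \cite{Jos04} settled the question.

\begin{theorem}[Joshi]\label{main}
If $g\geq 2$, then $B_1$ is a stable vector bundle of rank $p-1$ and slope
$g-1$.
\end{theorem}

We obtain this, for all $p$ and all $g\geq 2$ at once, from the following
inequality.

\begin{theorem}\label{bound}
Let $L$ be a line bundle on $X$ and let $W\subset F_*(L)$ be a coherent
subsheaf of rank $r\geq 1$. Then
$$p\,\mu(W)\leq \deg(L)+(r-1)(g-1).$$
\end{theorem}

Neither statement is new; the point of this note is the proof. Joshi
combines the case $r=1$ of Theorem~\ref{bound} with the theorem of
Mukai--Sakai \cite{MS85}, the self-duality of $B_1$, and a reduction to
large genus by \'etale coverings due to Tamagawa. Tong \cite{Ton10} gave a
more direct proof, which also bounds the degrees of the subbundles of
$B_1$ (to my knowledge it too uses the filtration described next).
Theorem~\ref{bound} and its consequence for $B_1$ are in Sun's work
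\cite[\S2]{Sun08}, \cite[Corollary 2.4]{Sun10}. There one equips
$F^*F_*(L)$ with its canonical connection and with the filtration of
Joshi--Ramanan--Xia--Yu \cite{JRXY06}. One then shows that the connection
induces isomorphisms between the graded pieces, deduces that the induced
filtration of $F^*(W)$ has no gaps, and adds up the degrees of its graded
pieces.

The proof below needs none of these tools. It writes down one determinant
and applies the Leibniz rule. Its model is the classical proof of the
Pl\"ucker formula for a linear series by means of the Wronskian (see
\cite{SV86} for characteristic $p$). What we observe is that this argument
still works when the linear series is replaced by the bundle $W$: the
transition functions of $W$ act as $p$-th powers, and so behave as
constants under differentiation.

\section{The proofs}

We begin by deducing the first theorem from the second.

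\begin{proof}[Theorem~\ref{bound} implies Theorem~\ref{main}]
As a subsheaf of $F_*(\Omega^1_X)$, the sheaf $B_1$ is locally free. Since
$\chi(F_*(\cO_X))=\chi(\cO_X)$, the sequence \eqref{def} gives
$\rk(B_1)=p-1$ and $\chi(B_1)=0$. Thus $\mu(B_1)=g-1$ by Riemann--Roch.
If $W\subset B_1$ has rank $r$ with $0<r<p-1$, then Theorem~\ref{bound}
for $L=\Omega^1_X$ gives
\[
\mu(W)\leq\frac{r+1}{p}\,(g-1)<g-1. \qedhere
\]
\end{proof}

For a nonzero derivation $D$ of $K$ and a row
$y=(y_1,\dots,y_r)\in K^r$, put
$$\Wr_D(y)=\det\bigl(D^iy_j\bigr)_{0\leq i<r,\ 1\leq j\leq r}.$$
The kernel of $D$ is a proper subfield of $K$ containing $K^p$. As
$[K:K^p]=p$ is prime, it equals $K^p$. The next lemma is classical (see
\cite{GV87} for more general statements); we prove it for completeness.

\begin{lemma}\label{wr}
\ \par
\begin{enumerate}
\item $\Wr_D(yC)=\det(C)\Wr_D(y)$ for every $r\times r$ matrix $C$ over
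$K^p$.
\item $\Wr_{uD}(hy)=h^r\,u^{r(r-1)/2}\,\Wr_D(y)$ for all $h,u\in K^\times$.
\item If $y_1,\dots,y_r$ are linearly independent over $K^p$, then
$\Wr_D(y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $D$ is $K^p$-linear.

By the Leibniz rule, $(uD)^i(hy)$ equals $hu^iD^iy$ plus a $K$-linear
combination of the rows $D^my$ with $m<i$. Row operations now give (2).

For (3) we use induction on $r$, the case $r=1$ being clear. By (2) we may
divide by $y_1$ and assume that $y_1=1$. The first column of the matrix is
then $(1,0,\dots,0)$, so $\Wr_D(y)=\Wr_D(Dy_2,\dots,Dy_r)$. The elements
$Dy_2,\dots,Dy_r$ are independent over $K^p$, because
$\ker D=K^p\cdot y_1$. The induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The sheaf $W$ is torsion free, hence locally free. Put $N=r(r-1)/2$ and
consider the line bundle
$$M=L^{\otimes r}\otimes(\Omega^1_X)^{\otimes N}\otimes
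(\det W)^{\otimes(-p)}.$$
Cover $X$ by nonempty open sets $U$ on which we can choose a generator $s$
of $L$, a generator $dt$ of $\Omega^1_X$ with $t\in\cO_X(U)$, and a basis
$e=(e_1,\dots,e_r)$ of $W$. Viewing $e_j$ as a section of $L$, write
$e_j=y_js$ with $y_j\in\cO_X(U)$. The derivation $D=d/dt$ preserves
$\cO_X(U)$, so
$$\sigma_U=\Wr_D(y)\cdot s^{r}\otimes(dt)^{N}\otimes
(e_1\wedge\dots\wedge e_r)^{-p}$$
is a regular section of $M$ over $U$. The independence of the $e_j$ in
$F_*(L)$ means that the $y_j$ are independent over $K^p$. Hence
$\sigma_U\neq0$ by Lemma~\ref{wr}(3).

This section does not depend on the choices made. If $s$ and $dt$ are
replaced by $s/h$ and $dt/u$, then $y$ and $D$ become $hy$ and $uD$, and
$\sigma_U$ is unchanged by Lemma~\ref{wr}(2). If $e$ is replaced by $eA$
for an invertible matrix $A=(a_{ij})$, then $y$ becomes $yC$ with
$C=(a_{ij}^p)$. Since $\det(C)=\det(A)^p$, the section $\sigma_U$ is
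unchanged by Lemma~\ref{wr}(1).

The $\sigma_U$ therefore glue to a nonzero global section of $M$, and so
$$0\leq\deg(M)=r\deg(L)+r(r-1)(g-1)-p\deg(W).$$
Dividing by $r$ finishes the proof.
\end{proof}

\begin{remark}
Riemann--Roch gives $p\,\mu(F_*(L))=\deg(L)+(p-1)(g-1)$. So for $g\geq2$,
Theorem~\ref{bound} also shows that $F_*(L)$ is stable, which is a result
of Lange and Pauly \cite[Proposition 1.2]{LP08}. For $g=1$ it shows that
$F_*(L)$ and $B_1$ are semi-stable.
\end{remark}

\begin{remark}
The link with Sun's proof is as follows. Up to a nonzero constant, our
section of $M$ is the determinant of the map from $F^*(W)$ to the rank $r$
quotient of $F^*F_*(L)$ given by the canonical filtration. That quotient
is the bundle of $(r-1)$-jets of $L$. Only the determinant matters for the
inequality, which is why the bundles, the connection and the filtration
need never be constructed.
\end{remark}

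\begin{remark}
Contrary to the closing remark in the arXiv version of \cite{Jos04},
Theorem~\ref{main} does not extend to the kernel
$B_n\subset F^n_*(\Omega^1_X)$ of the $n$-th iterate of the Cartier
operator when $n\geq2$. This bundle has rank $p^n-1$ and slope $g-1$. It
contains $F^{n-1}_*(B_1)$, which has the smaller rank $p^n-p^{n-1}$ and
Euler characteristic zero, and hence also has slope $g-1$.
\end{remark}

\end{document}
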